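\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\ck}{\mathcal{K}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title[Limits of endpoint estimates]{Endpoint estimates for restricted X-ray transforms, and their limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The endpoint bound for the X-ray transform restricted to the moment curve is shown to hold, with a constant depending only on the dimension, for every line complex whose cones are convex. There is no such uniform bound for curves of constant torsion that meet each hyperplane a bounded number of times, and the same is true of the affine convolution and Fourier restriction estimates. We also show that the multilinear form of the Tao--Wright endpoint conjecture is false for $C^\infty$ maps, and that the original conjecture implies the Kakeya theorem for polynomial curves.
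\end{abstract}
\maketitle

\section{Introduction}
This note concerns the stability of the endpoint estimate for
\begin{equation}\label{X}
Xf(t,y)=\int f(s,y+s\gamma(t))\,ds,\qquad (t,y)\in\R\times\R^{d-1},\quad d\ge3.
\end{equation}
For $\gamma(t)=(t,\ldots,t^{d-1})$, Laghi \cite{La} proved that $X:L^{p_d}\to L^{q_d}$, where
\[p_d=\frac{d(d+1)}{d^2-d+2},\qquad q_d=\frac{d+1}{d-1},\]
sharpening the restricted weak type bound of \cite{CE}. He left open how widely endpoint estimates of this kind hold. One can change the family of lines, or one can bend the lines. We consider these in turn.

A $C^m$ curve $\gamma$ in $\R^m$ has torsion $L_\gamma=\det(\gamma',\ldots,\gamma^{(m)})$ and affine arclength $\lambda_\gamma\,dt$, where $\lambda_\gamma=|L_\gamma|^{2/(m(m+1))}$. We call $\gamma$ \emph{convex} if every affine function of $\gamma(t)$ changes sign at most $m$ times.

Let $U\subset\R\times\R^{d-1}$ be open, let $\gamma\in C^{d-1}(U;\R^{d-1})$, and consider the complex of lines $\ell_{t,y}(s)=(s,y+s\gamma(t,y))$. Let $V\subset\R\times U$ be an open set on which
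\[(s,t,y)\mapsto(z,t),\qquad z=\ell_{t,y}(s),\]
is a diffeomorphism onto its image. Its Jacobian is $J=|\det(1+s\partial_y\gamma)|$. For fixed $z$, the variable $t$ ranges over an open set $I_z$, and $y=y(z,t)$. The directions of the lines through $z$ form the \emph{cone} $\gamma_z(t)=\gamma(t,y(z,t))$. Put
\[\cx f(t,y)=\int\chi_V(s,t,y)\,f(z)\,\big(J\lambda_{\gamma_z}(t)\big)^{1/q_d}\,ds .\]

\begin{thm}\label{T1}
Suppose that each $I_z$ is a union of at most $N$ intervals on which $\gamma_z$ is convex. Then
\[\|\cx f\|_{L^{q_d}(U)}\le C_d\,N^{1/q_d}\|f\|_{L^{p_d}(\R^d)}.\]
\end{thm}

When $\gamma$ does not depend on $y$, this says that \eqref{X} maps $L^{p_d}$ to $L^{q_d}(\lambda_\gamma\,dt\,dy)$ for every convex curve. Uniform bounds were known for polynomial curves \cite{DS1}, for complexes generating a nilpotent Lie algebra \cite{CDSS}, and, in restricted weak type form, under log-concavity hypotheses \cite{DS2}. The theorem also gives the local endpoint bound for every complex whose cones have nonvanishing torsion; for smooth complexes in $\R^3$ this is in \cite{GS}. The reduction of such bounds to the multilinear Kakeya theorem is due to Gressman \cite{Gr2}. What we add is the geometric inequality of Lemma \ref{L2}.

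Some hypothesis limiting oscillation is needed in estimates with affine arclength, as Sj\"olin \cite{Sj} observed. In the theorems for polynomial curves \cite{DS1,St2,St3} this role is played by the degree. It is natural to hope that the degree matters only through two quantities: the number of zeros of the torsion, and the number of intersections with a hyperplane. This is false.

\begin{thm}\label{T2}
There is an absolute constant $N_0$ with the following property. For all $m\ge2$ and $B>0$ there is a real analytic $\gamma:[0,1]\to\R^m$ such that
\begin{enumerate}
\item $|\gamma|\le C_m$, and $L_\gamma$ is a constant larger than $B$;
\item for $0\le k\le m-2$, every affine function of $\gamma^{(k)}(t)$ that does not vanish identically has at most $N_0+m$ zeros, counted with multiplicity.
\end{enumerate}
Consequently, for no exponents $p$ and $q<\infty$ is there a bound, uniform over these curves, for $X:L^p\to L^q(\lambda_\gamma\,dt\,dy)$, for convolution with affine arclength from $L^p$ to $L^q$, or for Fourier restriction from $L^p$ to $L^q(\lambda_\gamma\,dt)$.
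\end{thm}

We now allow curved fibres. Let $\pi_1,\ldots,\pi_k:\R^n\to\R^{n-1}$ be smooth submersions, with nonvanishing vector fields $X_j$ tangent to their fibres, and consider the inequality
\begin{equation}\label{RWT}
|\Omega|\le C\prod_j|\pi_j(\Omega)|^{1/p_j}
\end{equation}
for compact $\Omega$ near $0$. An $n$-tuple of iterated commutators has degree $b\in\mathbb N^k$ if $X_j$ occurs $b_j$ times in it. The Newton polytope $P$ is the convex hull of the orthants $b+[0,\infty)^k$, taken over the tuples that span at $0$. To a point $b$ correspond the exponents $1/p_j=b_j/(b_1+\cdots+b_k-1)$.

Tao and Wright \cite{TW} for $k=2$, and Stovall \cite{St1} for all $k$, proved that the strong type form of \eqref{RWT} holds in the interior of $P$, and that \eqref{RWT} fails outside $P$. Tao and Wright conjectured boundedness on the boundary when $k=2$. In the polynomial case \eqref{RWT} does hold on the boundary; this is due to Gressman \cite{Gr1}, and his argument applies for all $k$ (see \cite{St1}). We show that for smooth maps the multilinear form of the conjecture is false, even in its restricted weak type version.

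Given a smooth function $\psi$, define maps on $\R^3$ by
\[\pi_1(u,w,z)=(w,z),\qquad\pi_2(u,w,z)=(w,z-wu-\psi(u)),\qquad\pi_3(u,w,z)=(u,z).\]
Then $X_1=\partial_u$, $X_2=\partial_u+(w+\psi'(u))\partial_z$ and $X_3=\partial_w$. The fields $X_1$, $X_3$ and $[X_3,X_2]=\partial_z$ span at every point. So $(1,1,2)\in P$, and the corresponding inequality is
\begin{equation}\label{tri}
|\Omega|^3\le C\,|\pi_1(\Omega)|\,|\pi_2(\Omega)|\,|\pi_3(\Omega)|^2.
\end{equation}

\begin{thm}\label{T3}
Inequality \eqref{tri} holds when $\psi=0$. There is a $C^\infty$ function $\psi$, vanishing to infinite order at $0$, for which it fails in every neighbourhood of the origin.
\end{thm}

Thus the validity of an endpoint estimate is not determined by the Taylor series of the maps. The multilinear counterexample in \cite{CDSS} is of a different kind, as it concerns the weighted estimates of that paper.

We do not settle the conjecture for $k=2$. Our last result shows that it is deep already for flat perturbations of Laghi's operator. With $\gamma(t)=(t,\ldots,t^{d-1})$, let
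\[X_gf(t,y)=\int f\big(s,y+s\gamma(t)+g(s,t)\big)\,ds,\qquad g_i(s,t)=\sum_{l<i}g_{il}(s)\,t^l,\]
where the $g_{il}$ are smooth and vanish to infinite order at $0$. Since $X_g$ and $X$ have the same Newton polygon at the origin, the conjecture predicts that $X_g$ is locally bounded from $L^{p_d}$ to $L^{q_d}$.

\begin{thm}\label{T4}
Let $1\le\nu<d$, and suppose that every $X_g$ is of restricted weak type $(p_d,q_d)$ near the origin. Let $\ck\subset\R^2$ be a compact set which contains, for each $s\in[0,1]$, the graph over $[0,1]$ of a polynomial $st^\nu+(\text{lower order terms})$. Then $\ck$ has lower Minkowski dimension at least $2-\nu/d$.
\end{thm}

Letting $d\to\infty$, we see that the conjecture implies that $\ck$ has dimension $2$. For $\nu=2$ this is the parabolic analogue of Wolff's theorem on circles \cite{Wo}. For general $\nu$ it is known through polynomial partitioning \cite{Za} or decoupling \cite{GGW}.

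\emph{Notation.} We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on the dimension. We fix a smooth function $\eta$, supported in $(0,1)$ and equal to $1$ on $[\frac14,\frac34]$.

\section{Preliminary statements}
We shall use the endpoint multilinear Kakeya theorem in its affine invariant form.

\begin{thm}[Guth \cite{Gu}; see \cite{BG,CV}]\label{MK}
Let $\mathcal T$ be a finite family of infinite tubes of radius $1$ in $\R^d$, with unit directions $e(T)$, and let $a_T\ge0$. Then
\[\int\Big(\sum_{T_1,\ldots,T_d\in\mathcal T}|e(T_1)\wedge\cdots\wedge e(T_d)|\prod_{i}a_{T_i}\chi_{T_i}\Big)^{\frac1{d-1}}\lesssim\Big(\sum_Ta_T\Big)^{\frac d{d-1}}.\]
\end{thm}

The next formula is classical; see \cite{KS}.

\begin{lem}\label{L1}
Let $u_1,\ldots,u_d$ be smooth on an interval, and suppose that the Wronskians $W_k=W(u_1,\ldots,u_k)$ do not vanish. Put $w_k=|W_kW_{k-2}|/W_{k-1}^2$, where $W_0=W_{-1}=1$. Then $\prod_kw_k^{d+1-k}=|W_d|$, and for $t_1<\cdots<t_d$,
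\[|\det(u_j(t_i))|=\prod_{i=1}^dw_1(t_i)\int\prod_{k=2}^d\prod_{i=1}^{d+1-k}w_k(s_{k,i})\,ds.\]
The integral is over the arrays with $s_{k,i}<s_{k+1,i}<s_{k,i+1}$, where $s_{1,i}=t_i$.
\end{lem}
\begin{proof}
The first identity holds because $w_1\cdots w_k=|W_k/W_{k-1}|$. For the second, change signs so that all $W_k>0$. Divide row $i$ by $u_1(t_i)$ and subtract consecutive rows. The determinant becomes $\prod_iu_1(t_i)$ times the integral of $\det(v_j(s_i))$ over $t_i<s_i<t_{i+1}$, where $v_j=(u_{j+1}/u_1)'$. The Wronskians of the $v_j$ are $W_{k+1}/u_1^{k+1}>0$, so their weights are $w_2,\ldots,w_d$. Now use induction on $d$.
\end{proof}

\begin{lem}\label{L2}
Let $\gamma:I\to\R^{d-1}$ be convex and put $\Gamma=(1,\gamma)$. For every $A\in SL_d(\R)$,
\[\int_I|A\Gamma(t)|^{-\frac2{d-1}}\lambda_\gamma(t)\,dt\lesssim1.\]
\end{lem}
\begin{proof}
Rename $A\Gamma$ as $\Gamma$, and let $W=\det(\Gamma,\Gamma',\ldots,\Gamma^{(d-1)})$. We must bound
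\begin{equation}\label{int}
\int_a^b|\Gamma|^{-\frac2{d-1}}|W|^{\frac2{d(d-1)}}\,dt
\end{equation}
for compact intervals $[a,b]$ interior to $I$. Take a slightly larger compact interval $H\subset I$. We may assume that the components of $\Gamma$ are linearly independent on $H$, since otherwise $W=0$ there.

Convolve $\Gamma\chi_H$ with a narrow Gaussian. For $\xi\ne0$, the inner product of the result with $\xi$ is a positive multiple of the Laplace transform of a function with at most $d-1$ sign changes. By Laguerre's rule of signs \cite[Part V, No.~80]{PS}, it has at most $d-1$ real zeros, counted with multiplicity. The convolutions converge in $C^{d-1}[a,b]$. So we may assume that $\Gamma$ is smooth on $\R$ and has this property itself.

Fix $t_*<a$. After a unimodular change of coordinates, the $k$th component $u_k$ of $\Gamma$ vanishes to order $d-k$ at $t_*$. A nontrivial combination of $u_1,\ldots,u_k$ then has at most $k-1$ zeros in $[a,b]$, so $W_k\ne0$ there. This property and the integral \eqref{int} are unchanged if we reparametrise, or multiply $\Gamma$ by a positive function. We may therefore assume that $|\Gamma|=1$ (in the original coordinates), that $|W|=1$ and that $[a,b]=[0,T]$. The claim is now that $T\lesssim1$.

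Partition $(0,1)$ into Whitney intervals $Q$ with
\[d\,|Q|<\operatorname{dist}(Q,\{0,1\}),\qquad\sum_Q|Q|\log(1/|Q|)\lesssim1.\]
For $1\le n\le d$ and $0\le i<n$, put $B_{n,i}(Q)=T(i+Q)/n$. If $\theta,\theta'\in Q$ and $0\le i\le n-2$, then
\begin{align*}
n(i+\theta')-(n-1)(i+\theta)&\ge\theta-n|Q|>0,\\
(n-1)(i+1+\theta)-n(i+\theta')&\ge1-\theta-n|Q|>0.
\end{align*}
Hence $B_{n-1,i}(Q)$ lies between $B_{n,i}(Q)$ and $B_{n,i+1}(Q)$.

In Lemma \ref{L1}, confine the $n=d+1-k$ entries of row $k$ to the intervals $B_{n,i}(Q)$. The determinant is at most $1$, because $|\Gamma|=1$. Take logarithms, average over the $t_i$, and apply Jensen's inequality to the remaining $\binom d2$ variables. This gives
\[0\ge\binom d2\log\frac{T|Q|}d+\sum_{k=1}^d\ \sum_{i=0}^{n-1}\frac n{T|Q|}\int_{B_{n,i}(Q)}\log w_k,\qquad n=d+1-k.\]
Multiply by $|Q|$ and sum over $Q$. For each $n$ the intervals $B_{n,i}(Q)$ tile $[0,T]$, so the last term sums to
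\[\frac1T\int_0^T\sum_k(d+1-k)\log w_k=\frac1T\int_0^T\log|W|=0.\]
Thus $\log T\le\log d+\sum_Q|Q|\log(1/|Q|)\lesssim1$.
\end{proof}

The following construction lies behind Theorem \ref{T2}. The path zigzags at $n$ different scales, but each line sees only a bounded number of these scales. Put $K=10^3$, $r=10^{-4}$ and $N_1=2+4(2K+1)^2$.

\begin{lem}\label{L3}
For each $n\ge1$ there is a polygonal path in $[0,1]^2$, starting at the origin and having at least $K^n$ edges, all of nonnegative finite slope, with the following property. Every line is at distance less than $\rho=r^n/(n+2)$ from at most $N_1$ edges.
\end{lem}
\begin{proof}
Let $C_0=[0,1]$. Divide each interval of $C_j$ into $K$ intervals of length $r^{j+1}$, alternating with $K+1$ equal \emph{gaps of level $j$}. The former make up $C_{j+1}$. A gap of level $j$ has length at least $8r^{j+1}$.

Our path is the graph of $F(x)=\sum_{j=1}^n|C_j\cap[0,x]|$. Its edges lie over the gaps of level $j<n$, where $F'=j$, and over the intervals of $C_n$, where $F'=n$. Each edge lies over an interval of length at least $r^n$.

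After a slight tilt, we may assume that the line is the graph of $\tau x+\beta$. Put
\[\phi(x)=F(x)-\tau x-\beta,\qquad h=\rho\sqrt{1+\tau^2},\qquad S=\{|\phi|<h\}.\]
We must count the edges lying over intervals that meet $S$. By the choice of $\rho$,
\begin{equation}\label{h}
h\le r^n|j-\tau|\qquad\text{whenever }0\le j\le n\text{ and }|j-\tau|\ge1.
\end{equation}
Let $i=\min(n,\max(0,\lfloor\tau\rfloor))$.

Suppose that $i\ge1$ and that $[x,x']$ contains exactly $G\ge1$ gaps of level less than $i$. It then meets at most $2G$ intervals of $C_i$. On the gaps of level less than $i$ we have $-\phi'\ge\tau-i+1$. On an interval of $C_i$ we have $-\phi'\ge-\sum_{l>i}\chi_{C_l}$, and this sum has integral at most $r^i/9$. By \eqref{h} with $j=i-1$,
\[\phi(x)-\phi(x')\ge8Gr^i(\tau-i+1)-\tfrac29Gr^i>2h.\]
So the convex hull of $S$ contains no gap of level less than $i$. It therefore meets at most two such gaps and at most one interval $H$ of $C_i$. This conclusion is trivial when $i=0$.

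If $i\ge n-2$, at most $(2K+1)^2$ edges lie over $H$. Otherwise $i+2\ge\tau+1$, and $H$ is a union of at most $(2K+1)^2$ pieces, each a gap or an interval of $C_{i+2}$. On an interval of $C_{i+2}$ we have $\phi'\ge i+2-\tau$. By \eqref{h}, the part of $S$ in that interval has diameter at most $2r^n$, and so it accounts for at most four edges.
\end{proof}

Finally we need a Besicovitch set. The construction is that of \cite{Sa,Ke}.

\begin{lem}\label{L4}
For $v=\sum_k\epsilon_k2^{-k}\in[0,1)$, written in binary, let $b_n(v)=-\sum_{k\le n}\frac kn\epsilon_k2^{-k}$. Then the set
\[\{(\omega,\ \omega v+b_n(v)+\zeta):\ \omega\in[0,1],\ v\in[0,1),\ |\zeta|\le2^{-n}\}\]
has area at most $8/n$.
\end{lem}
\begin{proof}
Let $\omega\in[\frac{i-1}n,\frac in]$. Up to an error of at most $2^{1-n}$, the second coordinate equals $\sum_{k\le n}(\omega-\frac kn)\epsilon_k2^{-k}$. The terms with $k<i$ produce at most $2^{i-1}$ values, and the remaining terms contribute at most $4\cdot2^{-i}/n$. So the slice at $\omega$ has length at most $4/n+2^{i+1-n}$. Now average over $1\le i\le n$.
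\end{proof}

\section{Strong type estimates}
In this section we prove Theorem \ref{T1}. Write $p=p_d$ and $q=q_d$, so that
\[q'=\frac{d+1}2,\qquad\frac q{q'}=\frac2{d-1},\qquad p'=\frac{dq'}{d-1}.\]
By duality it suffices to estimate $\|\cx^*\phi\|_{p'}$ for nonnegative $\phi\in C_c(U)$. Put
\[G_z(t)=\phi(t,y(z,t))^{q'}J^{-1},\qquad\Gamma_z=(1,\gamma_z).\]
Changing variables, we find that
\[\cx^*\phi(z)=\int_{I_z}G_z^{1/q'}\lambda_{\gamma_z}^{1/q}\,dt.\]
We shall control this by
\[D(z)=\int_{I_z^d}|\det(\Gamma_z(t_1),\ldots,\Gamma_z(t_d))|\prod_iG_z(t_i)\,dt.\]

For $u=(t,y)$, let $T_u^\epsilon$ be the open $\epsilon$-neighbourhood of $\ell_u$ and let $e(u)$ be its unit direction. Rescale Theorem \ref{MK} and approximate $\phi^{q'}du$ weakly by finite sums of point masses. Fatou's lemma gives
\[\int\Big(\int_{U^d}|e(u_1)\wedge\cdots\wedge e(u_d)|\prod_i\epsilon^{1-d}\chi_{T_{u_i}^\epsilon}(z)\,\phi(u_i)^{q'}du_i\Big)^{\frac1{d-1}}dz\lesssim\|\phi\|_{q'}^{p'}.\]
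Fix $z$ and let $t$ lie in a compact subset of $I_z$. The set of $y$ near $y(z,t)$ for which $z\in T^\epsilon_{(t,y)}$ shrinks to $y(z,t)$ as $\epsilon\to0$. Its measure is $(c_d+o(1))\,\epsilon^{d-1}|\Gamma_z(t)|J^{-1}$, uniformly in $t$. Since $e=\Gamma_z/|\Gamma_z|$ at $y(z,t)$, a second use of Fatou's lemma yields
\begin{equation}\label{D}
\int D(z)^{\frac1{d-1}}\,dz\lesssim\|\phi\|_{q'}^{p'}.
\end{equation}

Now fix $z$ and a compact set $H\subset I_z$. Let $Z$ be the convex body with support function $\xi\mapsto\int_HG_z|\xi\cdot\Gamma_z|\,dt$. The volume formula for zonoids gives $|Z|\le\frac{2^d}{d!}D(z)$. By John's theorem, for each $\delta>0$ there is $A\in SL_d(\R)$ such that $AZ$ lies in a centred ball of radius $C_dD(z)^{1/d}+\delta$. Evaluating the support function of $AZ$ at the coordinate vectors, we obtain
\[\int_HG_z|A\Gamma_z|\,dt\lesssim D(z)^{1/d}+\delta.\]
H\"older's inequality and Lemma \ref{L2} now give
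\begin{align*}
\int_HG_z^{1/q'}\lambda_{\gamma_z}^{1/q}\,dt&\le\Big(\int_HG_z|A\Gamma_z|\,dt\Big)^{1/q'}\Big(\int_{I_z}|A\Gamma_z|^{-\frac2{d-1}}\lambda_{\gamma_z}\,dt\Big)^{1/q}\\
&\lesssim N^{1/q}\big(D(z)^{1/d}+\delta\big)^{1/q'}.
\end{align*}
Let $\delta\to0$ and let $H$ exhaust $I_z$. Then $\cx^*\phi(z)^{p'}\lesssim N^{p'/q}D(z)^{1/(d-1)}$, and \eqref{D} completes the proof. \qed

\section{Obstructions to endpoint estimates}
\begin{proof}[Proof of Theorem \ref{T2}]
We first treat the plane, by adding a small loop at each vertex of the path of Lemma \ref{L3}. Write $e(\theta)=(\cos\theta,\sin\theta)$. Let the edges $E_1,\ldots,E_M$ of the path be given by the vectors $l_ke(\alpha_k)$, where $0\le\alpha_k<\pi/2$. Let $\varphi_\epsilon$ be a Gaussian of mass $1$ and width $\epsilon$, and put
\[R(\theta)=\frac\rho4+\sum_{k=1}^Ml_k\,\varphi_\epsilon(\theta-2\pi k-\alpha_k),\qquad\sigma(\theta)=\int_\pi^\theta R(\vartheta)e(\vartheta)\,d\vartheta\]
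for $\pi\le\theta\le(2M+1)\pi$. Let $\Theta_k=[(2k-1)\pi,(2k+1)\pi]$.

The constant term of $R$ contributes a vector of length at most $\rho/2$ to $\sigma$. For $\theta\in\Theta_k$, the Gaussians contribute a point whose distance from $E_k$ tends to $0$ uniformly as $\epsilon\to0$. So for small $\epsilon$, every point of $\sigma(\Theta_k)$ is at distance less than $\rho$ from $E_k$. In particular $|\sigma|\le2$, and any line meets at most $N_1$ of the arcs $\sigma(\Theta_k)$.

The derivative of a nonconstant affine function of $\sigma$ is a nonzero multiple of $R(\theta)\cos(\theta-\theta_0)$. It has at most three zeros in $\Theta_k$, all simple. By Rolle's theorem the affine function has at most four zeros in $\Theta_k$, and hence at most $N_0=4N_1$ zeros in all, counted with multiplicity.

On the other hand $\det(\sigma',\sigma'')=R^2>0$. The affine length of $\sigma$ is therefore
\[\Lambda=\int R^{2/3}\,d\theta\ge2\pi K^n\Big(\frac{r^n}{4(n+2)}\Big)^{2/3}.\]
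This tends to infinity with $n$, because $Kr^{2/3}=10^{1/3}$. Reparametrise $\sigma$ on $[0,1]$ proportionally to affine arclength. It remains real analytic, and now $\det(\sigma',\sigma'')=\Lambda^3$.

For general $m$, let $\Phi:[0,1]\to\R^2$ solve $\Phi^{(m-2)}=\sigma$ with zero initial data, and put
\[\gamma(t)=(t,\ldots,t^{m-2},\Phi(t)).\]
Then $|\gamma|\le C_m$ and $L_\gamma=\Lambda^3\prod_{i\le m-2}i!$, which gives (1) for large $n$. An affine function of $\gamma^{(k)}$ has the form $P+\xi\cdot\Phi^{(k)}$, with $\deg P\le m-2-k$. If $\xi=0$, then (2) is clear. If $\xi\neq0$, the derivative of order $m-2-k$ is a nonconstant affine function of $\sigma$, and (2) follows from Rolle's theorem.

For the last assertion, let $\mu$ be affine arclength on $\gamma$. Its total mass $\|\mu\|$ is as large as we please. Fix a nonnegative test function $f$ equal to $1$ on a sufficiently large ball. Then $Xf(t,y)\ge1$ and $\mu*f(y)\ge\|\mu\|$ for $|y|\le1$. For restriction, take instead a fixed test function whose Fourier transform equals $1$ on that ball.
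\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\psi=0$ and put $\alpha_j=|\Omega|/|\pi_j(\Omega)|$. We measure the fibres of $\pi_1$ and $\pi_2$ by $du$, and those of $\pi_3$ by $dw$. We use Christ's refinements \cite{Ch}.

Let $\Omega_1\subset\Omega$ consist of the points whose $\pi_1$-fibre meets $\Omega$ in measure at least $\alpha_1/2$. Let $\Omega_2\subset\Omega_1$ consist of the points whose $\pi_2$-fibre meets $\Omega_1$ in measure at least $\alpha_2/4$. Then $|\Omega_2|\ge|\Omega|/4$. So some $\pi_3$-fibre meets $\Omega_2$ in a set $S$ of values of $w$ with $|S|\ge\alpha_3/4$.

For $w\in S$, the slice of $\Omega_1$ at height $w$ projects onto a set of values of $z$ of measure at least $|w|\alpha_2/4$. Over each such $z$, the slice of $\Omega$ has length at least $\alpha_1/2$. Hence
\[|\Omega|\ge\frac{\alpha_1\alpha_2}8\int_S|w|\,dw\gtrsim\alpha_1\alpha_2\alpha_3^2,\]
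which is \eqref{tri}.

For the counterexample, let $\psi_n(v)=b_n(v)\,\eta(2^nv-\lfloor2^nv\rfloor)$ on $[0,1)$, and let $\psi_n=0$ elsewhere. Since $b_n$ is constant on dyadic intervals of length $2^{-n}$, the function $\psi_n$ is smooth, and $|\psi_n^{(k)}|\le C_k2^{nk}$. It agrees with $b_n$ on the union $G_n$ of the closed middle halves of these intervals. Put
\[l_n=2^{-n},\qquad\kappa_n=2^{-n^2},\qquad\psi(u)=\sum_{n\ge1}\kappa_nl_n\,\psi_n(u/l_n-1).\]
The $n$th term is supported in $(l_n,2l_n)$, and its $k$th derivative is $O_k(2^{-n^2}4^{nk})$. So $\psi$ is smooth and vanishes to infinite order at $0$.

Write $l=l_n$, $\kappa=\kappa_n$ and $\delta=2^{-n}$. Let $\Omega$ be the set of points
\[u=l(1+v),\quad w=\kappa\omega,\quad z=\kappa l\zeta,\qquad v\in G_n,\quad0\le\omega\le1,\quad0\le\zeta\le\delta.\]
Then
\[|\Omega|=\tfrac12\kappa^2l^2\delta,\qquad|\pi_1(\Omega)|=\kappa^2l\delta,\qquad|\pi_3(\Omega)|=\tfrac12\kappa l^2\delta.\]
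On $\Omega$ we have $z-wu-\psi(u)=-\kappa l\,(\omega+\omega v+b_n(v)-\zeta)$, so Lemma \ref{L4} gives $|\pi_2(\Omega)|\le8\kappa^2l/n$. Therefore
\[|\pi_1(\Omega)|\,|\pi_2(\Omega)|\,|\pi_3(\Omega)|^2\le\frac{16}n\,|\Omega|^3.\]
These sets shrink to the origin as $n\to\infty$, and so \eqref{tri} fails in every neighbourhood of it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The hypothesis is that \eqref{RWT} holds near the origin, with exponents $p_d$ and $q_d'$, for
\[\pi_1(s,t,y)=\big(s,y+s\gamma(t)+g(s,t)\big),\qquad\pi_2(s,t,y)=(t,y).\]
Suppose that the conclusion fails. Then there are $\delta_n\to0$, with $1/\delta_n\in\mathbb N$, such that the $3\delta_n$-neighbourhood $\ck_n$ of $\ck$ has area at most $\delta_n^{\nu/d}/n$.

Fix $n$ and write $\delta=\delta_n$. For $0\le k<1/\delta$, choose a polynomial $Q_k$ of degree less than $\nu$ such that the graph of $k\delta t^\nu+Q_k(t)$ over $[0,1]$ lies in $\ck$. Define $G^n=(G^n_1,\ldots,G^n_{d-1})$ by
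\[G_i^n=0\quad(i<\nu),\qquad G_i^n(s,t)=t^{i-\nu}\sum_k\eta(s/\delta-k)\,Q_k(t)\quad(i\ge\nu).\]
Each $G_i^n$ has degree less than $i$ in $t$. We first work with $G^n$ in place of $g$.

Let $E$ be the set of $(s,c)$ such that $s\in[0,1]$ has $s/\delta$ in the middle half of an interval $[k,k+1]$, and
\[|c_i|\le1\quad(i<\nu),\qquad|c_i|\le\delta\quad(i\ge\nu).\]
Let $\Omega=\pi_1^{-1}(E)\cap\{0\le t\le1\}$, so that $|\Omega|=|E|\approx\delta^{d-\nu}$. At each point of $\Omega$,
\[|y_i|\le2\quad(i<\nu),\qquad(t,-y_\nu)\in\ck_n,\qquad|y_i-t^{i-\nu}y_\nu|\le2\delta\quad(i>\nu).\]
Hence
\[|\pi_2(\Omega)|\lesssim n^{-1}\delta^{\nu/d+d-1-\nu}\approx n^{-1}|E|^{(d-1)/d}.\]
Since $1/p_d'=(d-1)/(dq_d')$, it follows that
\begin{equation}\label{ratio}
\frac{|\Omega|}{|\pi_1(\Omega)|^{1/p_d}\,|\pi_2(\Omega)|^{1/q_d'}}\gtrsim n^{1/q_d'}.
\end{equation}

We now combine these examples in a single operator. With $l_n=2^{-n}$, put
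\[g_i(s,t)=\sum_nl_n\kappa_n^i\,G_i^n(s/l_n-1,\ t/\kappa_n).\]
The terms have disjoint supports in $s$. As $G_i^n$ has degree less than $i$ in $t$, every coefficient of the $n$th term carries a positive power of $\kappa_n$. So if $\kappa_n\to0$ fast enough, the $g_{il}$ are smooth and vanish to infinite order at $0$.

The substitution
\[s=l_n(1+s'),\qquad t=\kappa_nt',\qquad y_i=l_n\kappa_n^i(y_i'-t'^i)\]
carries the $n$th example to a set which lies as close to the origin as we wish, once $n$ is large and $\kappa_n$ is small. With $\beta=d(d-1)/2$, it multiplies $|\Omega|$, $|\pi_1(\Omega)|$ and $|\pi_2(\Omega)|$ by
\[l_n^d\kappa_n^{\beta+1},\qquad l_n^d\kappa_n^\beta,\qquad l_n^{d-1}\kappa_n^{\beta+1}\]
respectively. These factors cancel in \eqref{ratio}, and we have contradicted the hypothesis for $X_g$.
\end{proof}

\section{Final remarks}
The fields $X_1$ and $X_2$ in Theorem \ref{T3} agree at the origin, but this is not what causes the failure. On $\R^4$ consider the four maps
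\[(u,w,z),\qquad(v,w,z),\qquad(u-v,\,w,\,z-wu-\psi(u)),\qquad(u,v,z).\]
Their fibres are pairwise transverse, and $(1,1,1,2)\in P$. The products of the sets $\Omega$ above with $\{0\le v\le l_n\}$ violate the corresponding inequality.

The sets $\Omega$ also bear on the nonlinear Loomis--Whitney inequality with weight $|\det(X_1,X_2,X_3)|^{1/2}$. They show that it can fail for smooth maps even when this determinant, here $\pm(w+\psi'(u))$, has nonvanishing gradient.

The counterexample does not seem to carry over to two functions. There a union of many Knapp examples falls short of being extremal by a power of their number, and a logarithmic gain cannot make up for this. The conjecture for $k=2$ may well be true, and by Theorem \ref{T4} a proof must contain the Kakeya theorem for polynomial curves.

For averages of higher dimension even more is at stake. If $s$ and each $y_i$ range over $\R^k$, the proof of Theorem \ref{T4} is unchanged. With $\nu=1$, it shows that the corresponding scale invariant estimates, if valid for all $d$ and all flat $g$, would imply the Minkowski dimension form of the Kakeya conjecture in $\R^{k+1}$.

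\end{document}
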